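\documentclass[twocolumn,aps,prb,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact constraints on the domain wall entropy of the bimodal
two-dimensional Ising spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an inequality that bounds the ground state domain wall entropy of
the bimodal two-dimensional Ising spin glass in terms of its specific heat.
If the specific heat is activated, uniformly in the size $L$, the variance
of the entropy is $O(L\ln^2L)$. Any fractal dimension $d_f>1$ obtained from
this variance therefore excludes a gap. The entropy distribution is exactly
symmetric, but a Pfaffian identity prevents the entropies of different
walls from being jointly normal if their variance grows with distance.
We do not determine the value of $d_f$.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The bimodal Edwards-Anderson model \cite{EA} has the Hamiltonian
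\begin{equation}
H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j ,
\end{equation}
with independent bonds $J_{ij}=\pm1$ of equal probability. We set $k=1$
and write $[\,\cdot\,]$ for the disorder average. Reversing the bonds along
a line across an $L\times L$ sample changes the ground state energy by
$E_{dw}$ and the ground state entropy by $S_{dw}$. Two growth exponents
are in use,
\begin{equation}
[S_{dw}^2]\sim L^{d_f},\qquad [|S_{dw}|]^2\sim L^{d_f'} .
\label{e:exponents}
\end{equation}
We understand both as upper limits of logarithmic ratios. Droplet theory
\cite{FH} identifies both with the fractal dimension of the wall.

The numerical evidence is divided. Saul and Kardar \cite{SK} and Lukic
\textit{et al.} \cite{LMM} found values close to one. Aromsawa and Poulter
\cite{AP} found $d_f=1.090(8)$ for $24\le L\le96$. For $L\ge96$ they found
$d_f=1.30(3)$ and $d_f'=1.23(2)$, with a skewed distribution, and concluded
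that the exponent is not well defined. Fisch \cite{Fisch} also reported
distributions that are not normal. Thomas, Huse and Middleton \cite{THM}
later used arbitrary precision up to $L=256$ and obtained a typical entropy
$L^{0.50(1)}$. Direct measurement of the wall length gives the larger
dimension $1.279(2)$ \cite{KW}.

A second debate concerns the specific heat $c$ at low temperature.
Activated forms with a gap of $2$ or $4$ have been proposed
\cite{WS,SK,LGM}, and so has a power law \cite{JLM}. The two debates are
linked heuristically in Refs.~\onlinecite{LGM} and \onlinecite{THM}. The
latter derives $c\sim T^a$ with $a=4/d_f'-1$ from a droplet argument.

The rigorous work known to us concerns the free energy of the wall. Its
variance is at most of order $L$, as shown by Aizenman and Fisher and by
Newman and Stein \cite{NS} (see also Ref.~\onlinecite{CGG}). That argument
needs a bound on the effect of reversing one bond, which the ground state
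entropy does not have. We know of no earlier rigorous bound on $d_f$ other
than the trivial $d_f\le4$.

Our main result is a rigorous inequality between $S_{dw}$ and $c$. It gives
$d_f\le1$ for an activated specific heat, and $d_f'\le1+3/(a+1)$ for a
power law. We also prove exact restrictions on the distribution of $S_{dw}$,
and a conditional result on the growth of $E_{dw}$. These results fall short
of a solution of the problem: they do not fix $d_f$, and our bounds on it
require information about the specific heat. Section~\ref{sec:method}
collects the tools, Sec.~\ref{sec:results} contains the theorems and their
proofs, and Sec.~\ref{sec:discuss} compares them with the published data.

\section{\label{sec:method}Background}

We use the cylindrical geometry of Ref.~\onlinecite{AP}. Let $\mathcal G$
be an $L\times L$ grid wound into a cylinder, with $L$ even. Its vertices
are the plaquettes, each of its edges crosses one random bond, and the spins
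sit on its faces. The two end faces represent the unfrustrated surroundings,
which we take to be rigid. There are $N\le L^2$ spins.

The set $\Phi$ of frustrated plaquettes is uniformly distributed over the
sets of even size. Up to a global inversion, spin configurations correspond
to sets $U$ of unsatisfied edges with $\partial U=\Phi$, where $\partial U$
is the set of vertices of odd degree in $U$ \cite{Bieche}. The energy is
$2|U|$ plus a constant. Reversing the bonds along a path from $x$ to $y$
replaces $\Phi$ by the symmetric difference $\Phi\triangle\{x,y\}$. The
standard defect is a straight path between the two end rings of
$\mathcal G$.

For a function $f$ of the bonds, let $f^\gamma$ be its value after the bonds
in a fixed set $\gamma$ have been reversed. With $E_0$ and $S_0$ the ground
state energy and entropy,
\begin{equation}
E_{dw}=E_0^\gamma-E_0,\qquad S_{dw}=S_0^\gamma-S_0 .
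\end{equation}
The reversal preserves the disorder distribution and exchanges the two
samples. Hence $(E_{dw},S_{dw})$ has the same distribution as
$(-E_{dw},-S_{dw})$ for every $L$. In particular $[S_{dw}^2]$ is the
variance.

The free energy bound of Ref.~\onlinecite{NS} rests on the inequality
\begin{equation}
[(f^\gamma-f)^2]\le\sum_{e\in\gamma}[(f^e-f)^2].
\label{e:seam}
\end{equation}
To prove it, expand $f=\sum_B\hat f(B)\prod_{e\in B}J_e$ in the orthonormal
products of bonds. The left side is $4\sum_B\hat f(B)^2$, restricted to
those $B$ for which $|B\cap\gamma|$ is odd. The right side is
$4\sum_B|B\cap\gamma|\hat f(B)^2$, which is at least as large.

We also need a consequence of planarity. Let $1,2,3,4$ be vertices in cyclic
order on one face of a planar graph with edge weights $t_e$, and put
$W(X)=\sum_{\partial C=X}\prod_{e\in C}t_e$. The Pfaffian rule for boundary
correlations \cite{GBK} states that
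\begin{multline}
W(\emptyset)W(1234)+W(13)W(24)\\
=W(12)W(34)+W(14)W(23).
\label{e:pfaff}
\end{multline}
This is a polynomial identity in the $t_e$, so it holds for all weights.
Fix $U_0$ with $\partial U_0=\Phi$, and take $t_e=t^{-1}$ on $U_0$ and
$t_e=t$ elsewhere. Substituting $U=U_0\triangle C$ shows that
\begin{equation}
z(X)=\sum_{\partial U=\Phi\triangle X}t^{|U|}=t^{|U_0|}W(X).
\label{e:z}
\end{equation}
Thus $z$ also satisfies Eq.~(\ref{e:pfaff}), in every sample.

\section{\label{sec:results}Results}

We begin with the size of the domain wall entropy. Let $S(T)$ be the
thermodynamic entropy of a sample, and $c_L$ the mean specific heat per
spin. Define
\begin{equation}
\delta_L(T)=\frac{[S(T)-S_0]}{N}=\int_0^T\frac{c_L(T')}{T'}\,dT' .
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \textit{For a defect that reverses
$\ell$ bonds, and for every $T>0$,}
\begin{align}
[|S_{dw}|]&\le\frac{4\sqrt\ell}{T}+2N\delta_L(T),\label{e:L1}\\
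[S_{dw}^2]^{1/2}&\le\frac{4\sqrt\ell}{T}+N\sqrt{2\ln2\;\delta_L(T)} .
\label{e:L2}
\end{align}
\textit{For the standard defect this has the following consequences, where
the hypotheses are to hold for all small $T$ with constants independent
of $L$.}

\textit{(i) If $\delta_L(T)\le Ce^{-A/T}$ for some $A>0$, then
$[S_{dw}^2]=O(L\ln^2L)$.}

\textit{(ii) If $\delta_L(T)\le CT^a$ for some $a>0$, then}
\begin{equation}
d_f'\le1+\frac{3}{a+1},\qquad d_f\le1+\frac{6}{a+2}.
\label{e:power}
\end{equation}

\medskip\noindent\textit{Proof.} We replace $S_0$ by a softened count of the
ground states,
\begin{equation}
G=\ln\sum_\sigma e^{-(H(\sigma)-E_0)/T}=\ln Z+E_0/T ,
\end{equation}
and write $D=G-S_0$. The sum contains every ground state with weight one,
and it has $2^N$ terms, none larger than one. So $0\le D\le N\ln2$.
If $\langle H\rangle$ is the thermal energy, then
\begin{equation}
S(T)=G+\frac{\langle H\rangle-E_0}{T}\ge G .
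\end{equation}
Therefore $[D]\le N\delta_L(T)$. The same bound holds for $[D^\gamma]$,
since $D^\gamma$ and $D$ have the same distribution.

Reversing one bond changes the energy of every configuration by $\pm2$. It
thus changes each of $\ln Z$ and $E_0/T$ by at most $2/T$, and $G$ by at
most $4/T$. By Eq.~(\ref{e:seam}),
\begin{equation}
[(G^\gamma-G)^2]\le16\,\ell/T^2 .
\end{equation}
Now $S_{dw}=(G^\gamma-G)-(D^\gamma-D)$. Because $D$ and $D^\gamma$ lie
between $0$ and $N\ln2$,
\begin{align}
|D^\gamma-D|&\le D^\gamma+D,\\
(D^\gamma-D)^2&\le N\ln2\,(D^\gamma+D).
\end{align}
Averaging these and using the triangle inequality gives
Eqs.~(\ref{e:L1}) and (\ref{e:L2}).

For the standard defect, $\ell\le L$ and $N\le L^2$. In case (i) choose
$T=A/(4\ln L)$. Then $\delta_L\le CL^{-4}$, and Eq.~(\ref{e:L2}) reads
\begin{equation}
[S_{dw}^2]^{1/2}\le\frac{16}{A}\sqrt L\,\ln L+\sqrt{2C\ln2}.
\end{equation}
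In case (ii), the choice $T=L^{-3/(2a+2)}$ makes both terms of
Eq.~(\ref{e:L1}) $O(L^{(a+4)/(2a+2)})$. The choice $T=L^{-3/(a+2)}$ makes
both terms of Eq.~(\ref{e:L2}) $O(L^{(a+8)/(2a+4)})$. Squaring gives
Eq.~(\ref{e:power}). \hfill$\square$

\medskip
The proof does not use the boundary conditions, so the theorem also covers
the periodic and antiperiodic samples of Refs.~\onlinecite{SK} and
\onlinecite{THM}. Hypothesis (i) follows from any uniform bound
$c_L\le CT^{-p}e^{-A'/T}$ with $A'>A$, and hypothesis (ii) from
$c_L\le CT^a$. Letting $a\to\infty$ in Eq.~(\ref{e:power}) gives an
unconditional alternative. \textit{Either $d_f\le1$, or there is a finite
$a$ for which no uniform bound $c_L\le CT^a$ holds.}

We turn to the shape of the distribution. Let $L$ be a multiple of four,
and let $1,2,3,4$ be equally spaced plaquettes on one end ring. Write $g(X)$
for the ground state degeneracy of the sample $\Phi\triangle X$, and
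\begin{equation}
I=\ln\frac{g(1234)}{g(34)}-\ln\frac{g(12)}{g(\emptyset)} .
\end{equation}
Both terms are entropies of a wall from $1$ to $2$. The first is measured
with a defect from $3$ to $4$ present, and the second without it. Let $V(r)$
be the variance of the entropy of a wall whose ends are a distance $r$ apart
on the ring.

\medskip\noindent\textbf{Theorem 2.} \textit{For every such $L$,}
\begin{gather}
\mathrm{Prob}\,(|I|\le\ln2)\ge\tfrac14,\label{e:atom}\\
[I^2]\ge4\,|V(L/2)-V(L/4)| .\label{e:varI}
\end{gather}
\textit{If the right side of Eq.~(\ref{e:varI}) diverges with $L$, then
$I/[I^2]^{1/2}$ is asymptotically at least $1/8$ away from the normal
distribution in Kolmogorov distance.}

\medskip\noindent\textit{Proof.} The lowest coefficient of the polynomial
$z(X)$ in Eq.~(\ref{e:z}) is $g(X)/2$. Compare the lowest coefficients of
the two sides of Eq.~(\ref{e:pfaff}) for $z$. No cancellation is possible,
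since all coefficients are nonnegative. So a sum of one or both of
\begin{equation}
a_1=g(\emptyset)g(1234),\qquad a_2=g(13)g(24)
\end{equation}
equals a sum of one or both of
\begin{equation}
b_1=g(12)g(34),\qquad b_2=g(14)g(23).
\end{equation}
The largest terms of the two sums differ by at most a factor of two. Hence
in every sample $|\ln(a_i/b_j)|\le\ln2$ for at least one pair $i,j$.

These four logarithms have the same distribution. Indeed, the substitution
$\Phi\to\Phi\triangle\{1,3\}$ exchanges $a_1$ with $a_2$ and $b_1$ with
$b_2$. A quarter turn of the cylinder exchanges $b_1$ with $b_2$ and fixes
$a_1$ and $a_2$. Since $I=\ln(a_1/b_1)$, Eq.~(\ref{e:atom}) follows.

Next expand $S_0=\sum_A\hat S(A)\chi_A$ in the orthonormal functions
$\chi_A=(-1)^{|A\cap\Phi|}$, where a set $A$ of plaquettes is identified
with its complement. A defect with ends $x,y$ changes the sign of $\chi_A$
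exactly when $A$ separates $x$ from $y$. Let $w_i$ be the sum of
$\hat S(A)^2$ over the sets that separate the point $i$ from the other
three. Define $w_{12|34}$, $w_{14|23}$ and $w_{13|24}$ in the same way for
the three pairings. Then
\begin{align}
V(L/2)&=4(w_1+w_3+w_{12|34}+w_{14|23}),\\
V(L/4)&=4(w_1+w_2+w_{13|24}+w_{14|23}),\\
[I^2]&=16(w_{14|23}+w_{13|24}).
\end{align}
By rotation symmetry the $w_i$ are equal and $w_{12|34}=w_{14|23}$. Thus
$V(L/2)-V(L/4)=4(w_{14|23}-w_{13|24})$, which gives Eq.~(\ref{e:varI}).

Finally, if $[I^2]$ diverges, the normalized variable has probability at
least $1/4$ in an interval that shrinks to a point. Its distribution
function then differs from the normal one by at least $1/8-o(1)$ at one end
of that interval. \hfill$\square$

\medskip
The divergence required here holds under any scaling form
$V(r)\sim L^d\phi(r/L)$ with $d>0$ and $\phi(1/2)\ne\phi(1/4)$. In that
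case the two wall entropies in $I$ are not asymptotically jointly normal.
The theorem does not decide whether a single wall entropy is normal.

Our last result concerns the energy. Since $\mathcal G$ is bipartite, the
parity of $|U|$ is fixed by $\Phi$, and reversing one bond changes $E_0$ by
exactly $\pm2$. We call the energy \textit{local} if the following holds.
For every $\epsilon>0$ there is an $R$ such that, for all large $L$, the
change caused by reversing a bond $e$ of an end ring agrees, with
probability at least $1-\epsilon$, with a $\pm2$-valued function of the
frustration within distance $R$ of $e$. This is natural in droplet theory,
but we have not proved it.

\medskip\noindent\textbf{Theorem 3.} \textit{If the energy is local, then
the distribution of $E_{dw}$ for the standard defect is not tight along any
sequence of even sizes $L\to\infty$. In particular $[|E_{dw}|]\to\infty$.}

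\medskip
The proof adapts the observation that bounded fluctuations in one dimension
break translation symmetry \cite{AGL}. We use Schmidt's theorem
\cite{Schmidt}: if $\tau$ is an ergodic measure-preserving transformation of
a probability space and the sums $\sum_{i<r}\psi\circ\tau^i$ are tight, then
$\psi=h\circ\tau-h$ for a measurable real function $h$.

\medskip\noindent\textit{Proof.} Suppose that $E_{dw}$ is tight along some
sequence. Let $O$ be a uniformly random set of plaquettes of odd size, and
let $m(x)$ be the least $|U|$ with $\partial U=O\triangle\{x\}$. For any
$x,y$, the difference $2m(y)-2m(x)$ is distributed as the energy of a wall
from $x$ to $y$. Number the plaquettes of the two end rings $x_i$ and
$x_i'$, with $x_i'$ opposite $x_i$, and put
\begin{equation}
X_i=m(x_{i+1})-m(x_i),\quad X_i'=m(x_{i+1}')-m(x_i').
\end{equation}
Each $X_i=\pm1$ is half the energy of a one-bond defect in the sample
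$O\triangle\{x_i\}$, and similarly for $X_i'$.

Apply locality with $\epsilon=2^{-n}$. There are finitely many approximating
functions of each radius, so along a diagonal subsequence each of them is
eventually independent of $L$. Successive approximations differ with
summable probability. They therefore converge almost surely to a function of
independent plaquette variables on a half plane. It follows that $(X_i)$ and
$(X_i')$ converge in finite-dimensional distribution to two independent
copies of a sequence $\psi\circ\tau^i$. Here $\psi=\pm1$, and $\tau$ is the
shift along the boundary of the half plane.

For every $r$,
\begin{multline}
\sum_{i=0}^{r-1}X_i-\sum_{i=0}^{r-1}X_i'\\
=\big(m(x_r)-m(x_r')\big)-\big(m(x_0)-m(x_0')\big).
\end{multline}
Each bracket is distributed as $E_{dw}/2$, so in the limit the left side is
tight, uniformly in $r$. The two limiting sums are independent and
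symmetric. The probability that one of them exceeds a given modulus is thus
at most twice that for their difference, and each sum is tight.

Schmidt's theorem now gives $\psi=h\circ\tau-h$. The function $f=e^{i\pi h}$
has modulus one and satisfies $f\circ\tau=-f$. This is impossible, because a
shift of independent variables is mixing. \hfill$\square$

\section{\label{sec:discuss}Discussion}

Theorem 1 shows that the entropy exponent and the gap cannot be chosen
independently. Either value $d_f=1.09$ or $1.30$ of Ref.~\onlinecite{AP}, if
asymptotic, excludes a uniformly activated specific heat with any gap at
all. So does the droplet prediction, if it is combined with the measured
wall dimension \cite{KW}. Quantitatively, $d_f=1.30$ requires $a\le18$.

In the other direction, a uniform bound with the value $a=3$ of
Ref.~\onlinecite{THM} gives $d_f'\le7/4$, against the trivial bound of $4$.
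This is consistent with the value $d_f'\approx1$ found there, but weaker
than their heuristic equality. The borderline value $d_f=1$ is not in
conflict with a gap as far as Theorem 1 is concerned.

The symmetry of the distribution bears directly on the data of
Ref.~\onlinecite{AP}. For $L=256$ they report a mean of $3.53$ and a
variance of about $350$ from $10^4$ samples. The sum of the sampled values
is then about $18.5$ times the square root of the sum of their squares.
Given the moduli, the signs are independent and fair. By Hoeffding's
inequality such an outcome has probability at most
$2\exp(-18.5^2/2)<10^{-70}$. Provided that all the reversed bonds were
random, this bias cannot come from correlations among frustrated plaquettes.
It indicates a systematic error, which may also affect the estimate
$d_f=1.30$. The doubt raised there about normal statistics nevertheless
survives, in the joint form of Theorem 2.

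Theorem 3 applies to walls with pinned ends. Under locality it rules out the
saturating form fitted to the energy in Ref.~\onlinecite{AP}. It gives no
rate of growth, so it is compatible with a zero stiffness exponent. It is
also compatible with the saturation seen for walls whose ends are free
\cite{HY}.

The main open step is an upper bound on $\delta_L(T)$ that vanishes with $T$
uniformly in $L$. By Eq.~(\ref{e:L2}), any such bound would prove
$[S_{dw}^2]=o(L^4)$, and any power of $T$ would prove $d_f<4$.

\end{document}
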